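\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A short proof of the Levi decomposition for groups definable in $o$-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\maketitle

\begin{abstract}
Conversano and Pillay proved that a definably connected group $G$ in an $o$-minimal expansion of a real closed field is the product of its solvable radical and a maximal ind-definable semisimple subgroup, which is unique up to conjugacy and has finitely generated centre. We give a short proof of this, and of their correspondence between semisimple subalgebras and ind-definable semisimple subgroups. The subgroup attached to a subalgebra $\fs$ is the commutator subgroup of the smallest definable subgroup whose Lie algebra contains $\fs$. No reduction to linear groups and no covering theory is needed.
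\end{abstract}

\section{Introduction and preliminaries}

For a connected Lie group, the Levi--Mal'cev theorem is read off from the corresponding theorem for Lie algebras. Two things make this possible: subalgebras correspond to connected Lie subgroups, and the automorphisms $\exp(\ad x)$ are induced by elements of the group.

Now let $G$ be a definably connected group definable in an $o$-minimal expansion of a real closed field $K$. It has a Lie algebra $L(G)$ over $K$, but in general no definable exponential map, and even a semisimple subalgebra of $L(G)$ may fail to come from a definable subgroup \cite[Example 2.10]{CPI}. Conversano and Pillay \cite{CP} found the appropriate substitute, the {\em ind-definable semisimple} subgroups, whose definition is recalled in section 2. Writing $R$ for the solvable radical of $G$, their main theorem is the following.

\begin{Theorem}\label{main}
There are maximal ind-definable semisimple subgroups of $G$, and they form a single conjugacy class. If $S$ is one of them, then
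\newline
(i) $G=R\cdot S$,
\newline
(ii) $Z(S)$ is finitely generated, and $R\cap S\leq Z(S)$.
\end{Theorem}

Our purpose is to show that the classical line of argument can be followed after all. We deduce Theorem \ref{main} from the next statement, which contains \cite[Theorem 1.2]{CP}.

\begin{Theorem}\label{corr}
The map $T\mapsto L(T)$ is a bijection from the ind-definable semisimple subgroups of $G$ to the semisimple subalgebras of $L(G)$. Moreover $T_1\leq T_2$ if and only if $L(T_1)\subseteq L(T_2)$.
\end{Theorem}

The proof in \cite{CP} treats central extensions, linear groups and almost linear groups in turn, and then combines them. Existence rests on the fact that semisimple subalgebras of $\mathfrak{gl}_n(K)$ come from semialgebraic groups \cite{PPSIII}. Conjugacy is reduced to semialgebraic groups and then transferred from the Levi theorem for real Lie groups. Finite generation comes from $o$-minimal universal covers and fundamental groups. Levi decompositions in arbitrary $o$-minimal structures were given later by Fr\'econ \cite{Frecon} and Conversano \cite{Conversano}; the latter quotes \cite{CP} for expansions of fields.

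Here each of the three steps is replaced by a few lines. For existence, we observe that the smallest definable subgroup whose Lie algebra contains a given semisimple subalgebra is already a central extension of a semisimple group (Lemma \ref{hull}). For conjugacy, we use that Mal'cev's exponentials are polynomial, hence definable (Lemma \ref{exp}). For the centre, we write down a finite generating set (Lemma \ref{structure}).

Sections 2 and 3 identify the ind-definable semisimple subgroups with the commutator subgroups of definably connected central extensions of semisimple groups. The theorems are proved in section 4. The rest of this section lists what we take from the literature.

\vspace{2mm}
We work in a saturated model $\bar M$, with field $K$, and return to arbitrary models in Remark \ref{models}. Definable sets may have parameters. We use definable choice and $C^1$ cell decomposition \cite{vdD}, and the descending chain condition on definable subgroups \cite{Pillay}. A definable group is {\em semisimple} if it is definably connected and has no infinite definable normal solvable (equivalently, abelian) subgroup. The radical $R$ is the largest definably connected definable normal solvable subgroup of $G$, and $G/R$ is semisimple. For any group $H$, we write $[H,H]_n$ for the set of products of $n$ commutators. It contains $1$ and is closed under inverses.

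First we need the elementary Lie theory of definable groups, from \cite{OPP} and \cite[section 2]{PPSI}. For a fixed large $k$, definable groups are definable $C^k$-manifolds, definable subgroups are submanifolds, and definable homomorphisms are $C^k$.

\begin{Fact}\label{lie}
Let $A$ be a definable group.
\newline
(i) $\dim L(A)=\dim A$. The differential of a definable homomorphism $f$ on $A$ is a Lie algebra homomorphism with kernel $L(\ker f)$ and image $L(f(A))$. The differential of $\Ad:A\to GL(L(A))$ is $\ad$.
\newline
(ii) If $B,C\leq A$ are definable, then $L(B\cap C)=L(B)\cap L(C)$. So if $B$ is definably connected and $L(B)\subseteq L(C)$, then $B\leq C$.
\newline
(iii) If $V$ is a subspace of $L(A)$, then the definable subgroups
\[
N_A(V)=\{a:\Ad(a)V=V\},\qquad C_A(V)=\{a:\Ad(a)|_V=\mathrm{id}\}
\]
have Lie algebras $\{x:[x,V]\subseteq V\}$ and $\{x:[x,V]=0\}$ respectively.
\newline
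(iv) If $A$ is definably connected, then $L(Z(A))$ is the centre of $L(A)$, and $A$ is semisimple if and only if $L(A)$ is.
\end{Fact}

Parts (ii) and (iii) are cases of the formula for the Lie algebra of a stabilizer \cite[Theorem 2.19]{PPSI}; for (ii), let $B$ act on $A/C$.

The next fact, from \cite[Claim 3.1]{HPP}, is also among the preliminaries of \cite{CP}. It is our only appeal to the structure theory of definable semisimple groups.

\begin{Fact}\label{perfect}
A definable semisimple group $D$ is perfect. Hence, by saturation, $D=[D,D]_r$ for some $r$.
\end{Fact}

Last comes the Levi--Mal'cev theorem for Lie algebras \cite[Chapter III, section 9]{Jacobson}.

\begin{Fact}\label{levi}
Let $\fg$ be a finite-dimensional Lie algebra over a field of characteristic $0$, with radical $\fr$. Then $\fg$ has a Levi factor, that is, a semisimple subalgebra $\fs$ with $\fg=\fr\oplus\fs$ as vector spaces. Every semisimple subalgebra is carried into any given Levi factor by a finite product of automorphisms $\exp(\ad x)$, where $x\in\fg$ and $\ad x$ is nilpotent.
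\end{Fact}

Several ideas below are borrowed. The use of the commutator subgroup for central extensions is from \cite[section 3]{CP}, and the coset argument in Lemma \ref{structure}(i) adapts the proof of \cite[Lemma 2.7]{CP}. The generating set there is the one given by Schreier's lemma. Discreteness is proved by differentiating commutators, as in \cite[section 5]{HPP}. The subgroup in Lemma \ref{hull} is modelled on Chevalley's algebraic hull and the Mal'cev closure of a subalgebra. Two statements close to steps of Lemma \ref{structure} are known as consequences of Theorem \ref{main}: $S$ is generated by a definable set \cite[section 3]{Conversano}, and $Z(G)\cdot S$ is definable (see \cite[Fact 1.7]{Onshuus}). None of the results mentioned in this paragraph is assumed.

\section{Ind-definability and semisimplicity}

The following definitions are those of \cite{CP}, specialized to subgroups of $G$. A subgroup $T\leq G$ is {\em ind-definable} if it is a union of countably many definable sets. By saturation, finitely many of these cover any given definable subset of $T$. A map on $T$ is {\em definable} if its restrictions to definable subsets are.

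\begin{Definition}
Let $T\leq G$ be ind-definable.
\newline
(i) A subset of $T$ is {\em discrete} if it meets each definable subset of $T$ in a finite set.
\newline
(ii) A subgroup $T_1\leq T$ is {\em locally of finite index} if, for every definable $W\subseteq T$, the set $W\cap T_1$ is definable and $W$ meets only finitely many cosets of $T_1$. If $T$ is the only such subgroup, $T$ is {\em definably connected}.
\newline
(iii) $T$ is {\em ind-definable semisimple} if it is definably connected, $Z(T)$ is discrete, and $Z(T)$ is the kernel of a definable homomorphism from $T$ onto a definable semisimple group.
\end{Definition}

By a {\em curve} we mean a definable $C^1$ map from an open interval to $G$. We let $L(T)\subseteq L(G)$ be the set of vectors $\gamma'(0)$, where $\gamma$ is a curve with image in $T$ and $\gamma(0)=1$. Clearly $L(gTg^{-1})=\Ad(g)L(T)$ for $g\in G$.

Call a definable group $H$ {\em reductive} if it is definably connected and $H/Z(H)$ is semisimple. By Facts \ref{lie} and \ref{levi}, a definably connected $H$ is reductive exactly when $L(H)=\fz\oplus\fs$, where $\fz$ is the centre of $L(H)$ and $\fs$ is a semisimple subalgebra. Necessarily $\fs=[L(H),L(H)]$.

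We will repeatedly use an obvious property of a subgroup $B$ of an abstract group $H$:
\begin{equation}\tag{$*$}
\text{if } H=B\cdot Z(H), \text{ then } [H,H]=[B,B] \text{ and } Z(B)=B\cap Z(H).
\end{equation}

\begin{Lemma}\label{structure}
Let $T\leq G$ be ind-definable semisimple. Then
\newline
(i) $T$ is perfect and $Z(T)$ is finitely generated,
\newline
(ii) $T=[H,H]$ for some reductive definable $H\leq G$.
\end{Lemma}
\begin{proof}
Put $Z=Z(T)$, and let $f:T\to D$ be a definable surjective homomorphism with kernel $Z$ and with $D$ definable semisimple. By saturation $f(X)=D$ for some definable $X\subseteq T$, so $T=XZ$.

(i) Choose $r$ with $D=[D,D]_r$ and put $Y=[T,T]_r$, so that $T=YZ$. The set $Y$ is definable, since every commutator in $T$ is a commutator of elements of $X$. Let $Z_0$ be the group generated by the finite set $Z\cap YYY$, and put $T_1=YZ_0$. If $y_1,y_2\in Y$, then $y_1y_2=yz$ for some $y\in Y$ and $z\in Z$, and $z=y^{-1}y_1y_2$ lies in $Z_0$. So $T_1$ is a subgroup of $[T,T]$.

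Let $W\subseteq T$ be definable. Then $F=Z\cap YW$ is finite and $W\subseteq YF$. As $Y\subseteq T_1$, the set $W$ meets only the cosets $T_1z$ with $z\in F$, and $W\cap T_1=W\cap Y(F\cap T_1)$ is definable. Thus $T_1$ is locally of finite index, so $T=T_1$. Hence $T$ is perfect, and $Z=(Z\cap Y)Z_0=Z_0$.

(ii) Let $H$ be the smallest definable subgroup containing $T$. The subgroup $T\cap H^0$ is locally of finite index in $T$, so $T\leq H^0$ and $H=H^0$. The centralizer of any element of $Z$ is definable and contains $T$, hence contains $H$. So $Z\leq Z(H)$. Therefore the subgroup $T\cdot Z(H)=X\cdot Z(H)$ is definable, and so equals $H$. By $(*)$ and (i), we have $[H,H]=T$ and $T\cap Z(H)=Z$. It follows that $xZ(H)\mapsto f(x)$, for $x\in X$, is a definable isomorphism $H/Z(H)\to D$. So $H$ is reductive.
\end{proof}

\section{Commutator subgroups of central extensions}

We next prove the converse of Lemma \ref{structure}(ii), and compute the Lie algebra.

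\begin{Lemma}\label{central}
Let $H\leq G$ be definable and reductive, with $L(H)=\fz\oplus\fs$ as above. Then $S=[H,H]$ is ind-definable semisimple, and $L(S)=\fs$.
\end{Lemma}
\begin{proof}
The group $S=\bigcup_n[H,H]_n$ is ind-definable. Put $Z=Z(H)$. By Fact \ref{perfect} applied to $H/Z$, we have $H=YZ$, where $Y=[H,H]_r$ for some $r$. So the definable homomorphism $S\to H/Z$ is onto, and by $(*)$ its kernel $S\cap Z$ is $Z(S)$.

For a curve $\gamma$ in $H$, let $\delta\gamma(t)\in L(H)$ be the derivative of $u\mapsto\gamma(t)^{-1}\gamma(u)$ at $u=t$.

\vspace{2mm}
\noindent
{\em Claim.} If $\gamma$ has image in $S$, then $\delta\gamma$ takes values in $\fs$.
\newline
{\em Proof of claim.} For curves $\alpha,\beta$ in $H$ on a common interval, the product rule gives
\[
\delta(\alpha\beta)=\Ad(\beta^{-1})\,\delta\alpha+\delta\beta .
\]
Now $\Ad(H)$ fixes $\fz=L(Z)$ pointwise and preserves $\fs=[L(H),L(H)]$, so it acts trivially on $L(H)/\fs$. Hence $\alpha\mapsto(\delta\alpha \bmod \fs)$ is a homomorphism to an abelian group, and vanishes on products of commutators of curves. By saturation, the image of $\gamma$ lies in some $[H,H]_n$. By definable choice, $\gamma=[\alpha_1,\beta_1]\cdots[\alpha_n,\beta_n]$ for definable maps $\alpha_i,\beta_i$ into $H$, and these are $C^1$ outside a finite set. So $\delta\gamma(t)\in\fs$ for all but finitely many $t$, and by continuity for all $t$. The claim is proved.

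\vspace{2mm}
\noindent
{\em $Z(S)$ is discrete.} Otherwise $S\cap Z$ contains an infinite definable set, hence the image of an injective curve $\gamma$. By the claim, $\delta\gamma$ takes values in $\fs\cap\fz=0$. So $\gamma$ is constant, a contradiction.

\vspace{2mm}
\noindent
{\em $S$ is definably connected.} Let $S_1\leq S$ be locally of finite index. Then $Y$ is partitioned into finitely many sets $Y\cap sS_1=s(s^{-1}Y\cap S_1)$ with $s\in S$, each definable. The set $Y\cap S_1Z$ is the union of some of them. So $S_1Z=(Y\cap S_1Z)Z$ is a definable subgroup, and it has finite index in $H=YZ$. Hence $S_1Z=H$, and $(*)$ gives $S=[S_1,S_1]\leq S_1$.

\vspace{2mm}
\noindent
{\em $L(S)=\fs$.} Let $U\subseteq S$ be a definable $C^1$-submanifold of $H$ of largest possible dimension. After a translation we may assume $1\in U$. Since $Y$ maps onto $H/Z$, cell decomposition gives $\dim U\geq\dim Y\geq\dim\fs$. By the claim, the tangent space of $U$ at $1$ is contained in $L(S)\subseteq\fs$. So all three are equal.
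\end{proof}

The last step also shows that our $L(S)$ agrees with the Lie algebra used in \cite{CP}, the tangent space at $1$ of $S$ regarded as a manifold.

\section{The general case}

The first lemma places every semisimple subalgebra in the setting of section 3. The second supplies the conjugating elements.

\begin{Lemma}\label{hull}
Let $\fs$ be a semisimple subalgebra of $L(G)$. Among the definable subgroups of $G$ whose Lie algebra contains $\fs$ there is a smallest one, $H_\fs$. It is reductive, and $L(H_\fs)$ is the direct sum of its centre and $\fs$.
\end{Lemma}
\begin{proof}
Take a definably connected definable $H\leq G$ of least dimension such that $\fh=L(H)$ contains $\fs$. If $B\leq G$ is definable and $\fs\subseteq L(B)$, then $\fs\subseteq L((H\cap B)^0)$ by Fact \ref{lie}(ii), so $H\leq B$. Thus $H_\fs=H$ exists.

We apply this minimality twice, using Fact \ref{lie}(iii). Taking $B=N_G(\fs)$ shows that $\fs$ is an ideal of $\fh$. As $\fs$ is centreless and all its derivations are inner, $\fh=\fc\oplus\fs$, where $\fc$ is the centralizer of $\fs$ in $\fh$. Taking $B=C_G(\fc)$ shows that $[\fh,\fc]=0$. So $\fc$ is the centre of $\fh$.
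\end{proof}

\begin{Lemma}\label{exp}
If $x\in L(G)$ and $\ad x$ is nilpotent, then $\exp(\ad x)\in\Ad(G)$.
\end{Lemma}
\begin{proof}
The homomorphism $t\mapsto\exp(t\ad x)$ from $(K,+)$ to $GL(L(G))$ is polynomial. So its image is a definably connected definable group, whose Lie algebra $K\ad x$ lies in $\ad(L(G))=L(\Ad(G))$. Now apply Fact \ref{lie}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{corr}.]
For a semisimple subalgebra $\fs$, put $S_\fs=[H_\fs,H_\fs]$. By Lemmas \ref{hull} and \ref{central}, $S_\fs$ is ind-definable semisimple and $L(S_\fs)=\fs$.

Conversely, let $T$ be ind-definable semisimple. By Lemma \ref{structure}, $T=[H,H]$ with $H$ reductive, say $L(H)=\fz\oplus\fs$. Then $H_\fs\leq H$, and $H_\fs\cdot Z(H)$ is a definable subgroup of $H$ whose Lie algebra contains $\fs$ and $\fz$. So it equals $H$, and $(*)$ gives $T=S_\fs$.

Thus $\fs\mapsto S_\fs$ and $T\mapsto L(T)$ are mutually inverse. The second map clearly preserves inclusions. So does the first, since $\ft\subseteq\fs$ implies $H_\ft\leq H_\fs$.
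\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
Let $\fs$ be a Levi factor of $L(G)$, and put $H=H_\fs$ and $S=S_\fs$. Let $T\leq G$ be ind-definable semisimple. By Fact \ref{levi} and Lemma \ref{exp} there is $g\in G$ with $\Ad(g)L(T)\subseteq\fs$, and then $gTg^{-1}\leq S$ by Theorem \ref{corr}. If $T$ contains $S$, then $L(T)=\fs$ by dimension, so $T=S$. Thus $S$ is maximal. If $T$ is maximal, then $T=g^{-1}Sg$. It remains to check (i) and (ii) for this $S$.

(i) Let $\pi:G\to P=G/R$ be the quotient map. As $L(P)$ is semisimple, $d\pi$ kills the radical of $L(G)$, and so maps $\fs$ onto $L(P)$. Hence $\pi(H)=P$, and $\pi(S)=[P,P]=P$ by Fact \ref{perfect}.

(ii) By Lemma \ref{structure}, $Z(S)$ is finitely generated and $S$ is perfect. The image of $R\cap H$ in the semisimple group $H/Z(H)$ is definable, normal and solvable. So it is finite, and hence central by definable connectedness. Therefore, for $x\in R\cap S$, the map $y\mapsto[x,y]$ is a homomorphism from $S$ to $Z(H)$. It is trivial because $S$ is perfect, so $x\in Z(S)$.
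\end{proof}

We finish by removing the saturation assumption. As in \cite{CP}, an ind-definable subgroup in an arbitrary model $M$ means $T(M)$, where $T$ is ind-definable over $M$ in a saturated extension $\bar M$.

\begin{Remark}\label{models}
Theorems \ref{main} and \ref{corr} hold in any model $M$ over which $G$ is defined.
\end{Remark}
\begin{proof}
A definable set invariant under $\mathrm{Aut}(\bar M/M)$ is defined over $M$. So if $\fs$ is defined over $M$, then so are $H_\fs$ and $S_\fs$, and if $S_\fs$ is, then so is $\fs=L(S_\fs)$. Inclusions between these groups can be tested in $M$: if $S_\ft(M)\leq S_\fs(M)$, then $S_\ft\leq H_\fs$ by elementarity, so $S_\ft=[S_\ft,S_\ft]\leq S_\fs$. This gives Theorem \ref{corr}.

For Theorem \ref{main}, choose the Levi factor $\fs$ over $M$. If $T$ is defined over $M$, the existence of $g$ with $\Ad(g)L(T)\subseteq\fs$ is a first order statement over $M$, so $g$ can be found in $G(M)$. The equality $G=R\cdot[H,H]_r$, where $P=[P,P]_r$, passes to $M$ in the same way. Finally, by elementarity the centre of $S(M)$ is $Z(S)\cap G(M)$. This contains $R(M)\cap S(M)$, and is finitely generated as a subgroup of a finitely generated abelian group.
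\end{proof}

\begin{thebibliography}{99}

\bibitem{Conversano} A. Conversano, A Jordan--Chevalley decomposition beyond algebraic groups, J. London Math. Soc. (2025), doi:10.1112/jlms.70197.

\bibitem{CPI} A. Conversano and A. Pillay, Connected components of definable groups and $o$-minimality I, Adv. Math. 231 (2012), 605--623.

\bibitem{CP} A. Conversano and A. Pillay, On Levi subgroups and the Levi decomposition for groups definable in $o$-minimal structures, Fund. Math. 222 (2013), 49--62. Numbering as in arXiv:1111.2369.

\bibitem{vdD} L. van den Dries, {\em Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{Frecon} O. Fr\'econ, Linearity of groups definable in $o$-minimal structures, Selecta Math. 23 (2017).

\bibitem{HPP} E. Hrushovski, Y. Peterzil and A. Pillay, On central extensions and definably compact groups in $o$-minimal structures, J. Algebra 327 (2011), 71--106.

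\bibitem{Jacobson} N. Jacobson, {\em Lie Algebras}, Interscience, 1962.

\bibitem{Onshuus} A. Onshuus, Continuous isomorphisms between groups definable in $o$-minimal expansions of the real field, arXiv:2302.04251.

\bibitem{OPP} M. Otero, Y. Peterzil and A. Pillay, On groups and rings definable in $o$-minimal expansions of real closed fields, Bull. London Math. Soc. 28 (1996), 7--14.

\bibitem{PPSI} Y. Peterzil, A. Pillay and S. Starchenko, Definably simple groups in $o$-minimal structures, Trans. Amer. Math. Soc. 352 (2000), 4397--4419.

\bibitem{PPSIII} Y. Peterzil, A. Pillay and S. Starchenko, Linear groups definable in $o$-minimal structures, J. Algebra 247 (2002), 1--23.

\bibitem{Pillay} A. Pillay, On groups and fields definable in $o$-minimal structures, J. Pure Appl. Algebra 53 (1988), 239--255.

\end{thebibliography}

\end{document}
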